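\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\pt{\partial}
\newcommand*\di{\mathop{}\!\mathrm{d}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\sgn}{sgn}
\def\step#1{\smallskip\noindent\underline{\it Step~#1.}\ }

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}
\newtheorem{defin}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\title[No selection principle for Vlasov-Poisson]{No selection principle for the\\ three-dimensional Vlasov-Poisson equation}
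\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no continuous approximation of the three-dimensional Vlasov-Poisson equation selects a solution for all integrable data. Consider any sequence of deterministic or random approximations which depend continuously on the datum in the weak topology and converge for smooth data. For either sign of the interaction, we construct a compactly supported probability density of finite energy for which the approximations converge, along two subsequences, to two different energy-conserving Lagrangian solutions. This applies to the semiclassical limit of the Hartree equation and to particle systems with a cut-off. For the exact Coulomb or Newton $N$-body problem with independent initial data, it shows that the mean-field limit cannot hold for all such densities: either it already fails for a smooth density, or there is a density for which the empirical measure has no limit.
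\end{abstract}

\maketitle

\section{Introduction}

\subsection{General overview}
The Vlasov-Poisson equation arises from more fundamental models through a limit, in which the number of particles tends to infinity or the Planck constant tends to zero. When several solutions share the same datum, one may hope that such a limit singles out the physical one. We show that in general it does not, and that no other approximation with a mild continuity property can do better.

In three dimensions, smooth compactly supported data generate global smooth solutions. This was proved in \cite{BD} for small data and in \cite{Pf,LiPe} in general. Weak solutions exist for bounded data of finite energy \cite{Ar}, and a Lagrangian theory for merely integrable data was developed in \cite{BBC,ACF}. Uniqueness holds when the spatial density is bounded \cite{Lo}, or when its $L^p$ norms grow slowly with $p$ \cite{Mi,CISS}.

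Non-uniqueness was first observed in one dimension, for solutions with charge concentrations \cite{MMZ}. Our starting point is the work of Iacobelli \cite{Ia}, who obtained two nonnegative $L^1$ solutions of the one-dimensional equation with a common source and a common time-dependent ion density. Huang, Wu and Xiong \cite{HWX} then treated the unforced equation in $\R^3$. They constructed two energy-conserving Lagrangian solutions from a bounded datum, and found the sharp growth of the velocity moments for uniqueness. Their solutions are limits of solutions with two different sequences of perturbed data, so the behavior of a given approximation at a given datum remains undecided.

Non-uniqueness alone does not answer this question. For instance, the equation $\dot x=\sgn(x)|x|^{1/2}$ has many solutions starting from zero, and yet the explicit Euler method converges for every datum. For the linear transport equation, it is known that smoothing the field \cite{CCS,DG} or adding a small diffusion \cite{CoCS} may fail to select a solution. These counterexamples concern specific regularizations.

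The most important approximation of the Vlasov-Poisson equation is the $N$-body problem. The mean-field limit is classical for Lipschitz forces \cite{Do}, and it holds for milder singularities than the Coulomb one \cite{HJ,BDJ}; see also \cite{NN} for the full sub-Coulomb range with microscopic noise. For the Coulomb force, it has been proved for suitably regular solutions in dimensions one \cite{Ha} and two \cite{DJ}, for repulsive monokinetic solutions \cite{Se}, and in $\R^3$ with a cut-off \cite{LaP}. The three-dimensional problem without cut-off is open for smooth data. On the quantum side, the semiclassical limit of the Hartree equation holds along subsequences for rough data \cite{LiPa}, and with a rate for smooth data \cite{LS}.

\subsection{The main result}
Let $\gamma\in\{-1,1\}$ and $\rho_f:=\int_{\R^3}f\di v$. We consider
\begin{equation}\label{eq:vp}
 \pt_tf+v\cdot\nabla_xf+E\cdot\nabla_vf=0,\qquad E=K*\rho_f,\qquad K(x)=\gamma\frac{x}{|x|^3}.
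\end{equation}
We denote by $\cP$ the probability measures on $\R^6$, with the weak topology and the bounded Lipschitz distance. Let $\cD$ be the set of compactly supported probability densities $f_0$ whose potential $|x|^{-1}*\rho_{f_0}$ is bounded. Such data have finite energy. Let $\cD_\infty:=\cD\cap C_c^\infty$. By \cite{Pf,LiPe}, every $g\in\cD_\infty$ generates a unique global smooth solution $f[g]$, which has compact support at each time and conserves the energy.

\begin{defin}\label{def:scheme}
Fix $T>0$. A \emph{scheme} is a sequence of maps $\sS_j$, each assigning to $f_0\in\cD$ a Borel measure $\sS_j(f_0)$ on $\cP$ of mass at most one. We write $\sS_j(f_0)\to\nu$ if $\sS_j(f_0)(U)\to1$ for every open set $U\ni\nu$. The scheme is
\begin{itemize}
\item[(i)] \emph{continuous} if, for every $j$, every $g\in\cD_\infty$ and every open set $U\subset\cP$,
\[
 \liminf_{i\to\infty}\sS_j(g_i)(U)\geq\sS_j(g)(U)
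\]
whenever the $g_i\in\cD$ are supported in a fixed ball and converge weakly to $g$;
\item[(ii)] \emph{consistent} if $\sS_j(g)\to f[g](T)$ for every $g\in\cD_\infty$.
\end{itemize}
\end{defin}

One should think of $\sS_j(f_0)$ as the law of the $j$-th approximation at time $T$. It is a Dirac mass for a deterministic method, and a loss of mass allows the approximate dynamics to break down. No uniformity in $j$ is required in (i), and no rate is required in (ii).

\begin{theorem}[Absence of selection]\label{thm:main}
Let $\gamma\in\{-1,1\}$, $T>0$, and let $(\sS_j)$ be a continuous and consistent scheme. There exist $f_0\in\cD$, two global nonnegative distributional solutions $f_\pm$ of \eqref{eq:vp} with datum $f_0$, and two sequences $j_i^\pm\to\infty$ such that
\[
 \sS_{j_i^\pm}(f_0)\to f_\pm(T),\qquad
 \int v\otimes v\,f_+(T)\di x\di v\neq\int v\otimes v\,f_-(T)\di x\di v.
\]
Both solutions have bounded velocity support, are transported by characteristics of their own field, conserve mass and energy, and satisfy
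\[
 f_\pm\in C([0,\infty);L^1(\R^6)),\qquad
 \rho_{f_\pm}\in L^\infty_{\rm loc}((0,\infty);C^{1/2}(\R^3)).
\]
\end{theorem}

Our main application concerns the system
\begin{equation}\label{eq:newton}
 \dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j\neq i}K(x_i-x_j),\qquad
 \mu^N(t):=\frac1N\sum_{i=1}^N\delta_{(x_i(t),v_i(t))},
\end{equation}
where the initial states are independent with common law $f_0$.

\begin{corol}[Failure of the mean-field limit]\label{cor:newton}
For either sign and every $T>0$, at least one of the following statements holds.
\begin{itemize}
\item[(i)] For some $f_0\in\cD_\infty$, the measure $\mu^N(T)$ does not converge in probability to $f[f_0](T)$.
\item[(ii)] For some $f_0\in\cD$, the measure $\mu^N(T)$ converges in probability to $f_+(T)$ along one subsequence and to $f_-(T)\neq f_+(T)$ along another, with $f_\pm$ as in Theorem~\ref{thm:main}.
\end{itemize}
\end{corol}

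In case (ii) even the one-particle marginal has no limit. Thus propagation of chaos for the three-dimensional Coulomb and Newton systems is false in the class $\cD$, whatever the answer to the open problem for smooth data. When consistency is known, the first alternative disappears.

\begin{corol}\label{cor:known}
The conclusion of Theorem~\ref{thm:main} holds for
\begin{itemize}
\item[(i)] the system \eqref{eq:newton} with $K$ replaced by $\gamma x\max\{|x|,N^{-\delta}\}^{-3}$, where $0<\delta<1/3$;
\item[(ii)] the Husimi transform of the solution of the Hartree equation whose datum is the mixture of coherent states with weight $f_0$, along any sequence $\hbar_j\to0$.
\end{itemize}
\end{corol}

We point out the limits of these statements. The datum depends on the scheme, although one datum can serve countably many schemes (Remark~\ref{rem:countable}). It is unbounded, and we obtain no integrability beyond $L^1$. Unboundedness is necessary, since the scheme in Corollary~\ref{cor:known}(i) converges for all bounded compactly supported data \cite{LaP}. Finally, we do not determine which alternative holds in Corollary~\ref{cor:newton}.

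The proof rests on two mechanisms. The dilation $(t,x,v)\mapsto(\theta t,\theta x,v)$ multiplies the mass by $\theta$ and leaves all deflections unchanged. We can therefore replace a smooth cloud by $M$ small copies of a configuration with the same velocity distribution. For large $M$ this change is weakly small, so a continuous scheme at a fixed resolution does not see it. The exact solution does, because each copy scatters internally by an amount independent of $M$.

Repeating this replacement on the whole mass would lead to a singular measure. To stay in $L^1$ we must act on a vanishing fraction of the mass, and then amplify the effect. For this we place near each cloud a light packet, which we call a probe, converging to a small focus. An anisotropy in the velocities of the cloud distorts the focus through its tidal field, and the distorted probe leaves with an anisotropy of its own. The resulting gain does not decrease with the mass of the probe, so it can compensate for the mass set aside at each step.

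The transfer of a perturbation from small to large scales through the Coulomb field of packets is also central in \cite{HWX}, where the amplifier is different. Our dispersive estimates are a Lagrangian version of those in \cite{BD}, and the final selection of parameters is a classical gliding hump argument.

Section~\ref{sec:packets} studies a single packet, and Section~\ref{sec:data} defines the data. The solutions with truncated data are analyzed in Section~\ref{sec:estimates}, and Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. The two corollaries are derived in Appendix~\ref{sec:app}.

\subsection{AI declaration} This paper, including its proofs, was produced by an AI system.

\section{Concentrated packets and their scattering}\label{sec:packets}

We fix a radial probability density $\chi\in C_c^\infty(B_1)$ on $\R^3$, and set
\[
 z=(y,w)\in\cB:=\overline B_1\times\overline B_1,\qquad F(z):=\chi(y)\chi(w),\qquad \alpha:=1/2.
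\]
For functions on $\cB$, we write $\|\cdot\|_{0,\alpha}$ for the sum of the supremum norm and the $\alpha$-H\"older seminorm, and $\|u\|_{1,\alpha}:=\|u\|_\infty+\|\nabla u\|_{0,\alpha}$. A $3\times6$ matrix is written $[M_1,M_2]$, with blocks acting on $y$ and $w$. Until the end of Section~\ref{sec:estimates}, all constants $C$ and symbols $O(\cdot)$ depend only on $\chi$.

\subsection{The field of a packet}
The first estimate holds uniformly before, during and after focusing.

\begin{lemma}\label{lem:density}
Let $r>0$, $\sigma\in\R$, $\ell:=(r^2+\sigma^2)^{1/2}$, and let $X:\cB\to\R^3$ satisfy $\|\nabla X-[rI,\sigma I]\|_{0,\alpha}\leq\ell/2$. Then $\rho:=X_\#(F\di z)$ is supported in a ball of radius $C\ell$, and $E:=K*\rho$ satisfies
\[
 \|\rho\|_\infty+\ell^\alpha[\rho]_\alpha\leq C\ell^{-3},\qquad
 \|E\|_\infty+\ell\|\nabla E\|_\infty+\ell^{1+\alpha}[\nabla E]_\alpha\leq C\ell^{-2}.
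\]
\end{lemma}

\begin{proof}
By scaling we may assume $\ell=1$. We use the orthogonal coordinates $p=ry+\sigma w$ and $p'=-\sigma y+rw$. For fixed $p'$, the map $p\mapsto X$ is defined on a convex set, where $\|\nabla_pX-I\|_{0,\alpha}\leq1/2$. It is therefore bi-Lipschitz, and it sends $F\di p$ to the density $F/|\det\nabla_pX|$, composed with the inverse map. This density vanishes near the boundary of the image, so its extension by zero is bounded in $C^\alpha(\R^3)$. Integration in $p'$ gives the bound on $\rho$, and the Schauder estimate gives the bound on $E$.
\end{proof}

\subsection{Scattering at a distorted focus}
Let $\mathbb S$ be the Euclidean space of symmetric traceless $3\times3$ matrices, and put $a\odot b:=\frac12(a\otimes b+b\otimes a)$. The next lemma computes, to first order in the interaction, the change of the velocity covariance of a packet moving along $y+(\sigma I+A)w$.

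\begin{lemma}\label{lem:scattering}
There exists $c_0>0$ such that, for $A\in\mathbb S$ with $|A|\leq1$,
\begin{align*}
 J(A)&:=\int_\R\iint(w-w')\odot K\bigl(y-y'+(\sigma I+A)(w-w')\bigr)F(z)F(z')\di z\di z'\di\sigma\\
 &=\gamma c_0A+O(|A|^3).
\end{align*}
\end{lemma}

\begin{proof}
The variables $y-y'$ and $u:=w-w'$ are independent, and both have the radial density $h:=\chi*\chi$. Let $\hat u:=u/|u|$, and let $\perp$ denote the projection orthogonal to $u$. We have
\[
 \int_\R K(p+\sigma u)\di\sigma=\frac{2\gamma\,p^\perp}{|u||p^\perp|^2},\qquad
 \int_\R|K(p+\sigma u)|\di\sigma=\frac{\pi}{|u||p^\perp|}.
\]
The variable $(y-y')^\perp$ has a smooth radial density $\bar h$ on the plane, with $\bar h(0)>0$. In particular $J(A)$ is absolutely convergent. Newton's theorem in the plane gives
\[
 \int_{\R^2}\frac{2(p+\xi)}{|p+\xi|^2}\,\bar h(\xi)\di\xi
 =\frac{2p}{|p|^2}\int_{|\xi|<|p|}\bar h=2\pi\bar h(0)\,p+O(|p|^3).
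\]
Taking $p=(Au)^\perp$, we obtain
\[
 J(A)=2\pi\gamma\,\bar h(0)\int_{\R^3}|u|\;\hat u\odot\bigl(A\hat u-(\hat u\cdot A\hat u)\hat u\bigr)h(u)\di u+O(|A|^3).
\]
Since $A$ is traceless, the spherical averages of $\hat u\odot A\hat u$ and $(\hat u\cdot A\hat u)\,\hat u\otimes\hat u$ are $A/3$ and $2A/15$. The claim follows with $c_0=\frac{2\pi}5\bar h(0)\int|u|h$.
\end{proof}

The tidal field of a distant quadrupole is described by the operator
\[
 (\cT Q)_{ij}:=\sum_{a,b}Q_{ab}\,\bigl(\pt_i\pt_j\pt_a\pt_b|x|^{-1}\bigr)(e_3).
\]
As $|x|^{-1}$ is harmonic, $\cT$ is a symmetric operator on $\mathbb S$. For $Q=e_3\otimes e_3-I/3$ we have $\langle\cT Q,Q\rangle=(\pt_3^4|x|^{-1})(e_3)=24$. Hence the largest eigenvalue $\Lambda$ of $\cT$ is positive, and we fix a corresponding unit eigenvector $Q_*$.

\section{Construction of the initial data}\label{sec:data}

\subsection{Choice of the scales}
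There exists $c_2\in(0,1]$ such that, for every large $M$, we can choose $y_1,\dots,y_M\in B_1$ with
\begin{equation}\label{eq:points}
 |y_i-y_j|\geq c_2M^{-1/3}\quad(i\neq j),\qquad
 \omega(M):=W_1\Bigl(\frac1M\sum_{i=1}^M\delta_{y_i},\chi\Bigr)\longrightarrow0,
\end{equation}
where $W_1$ is the Wasserstein distance. Indeed, take $c_2^3\|\chi\|_\infty\leq1/2$ and divide $\R^3$ into small cubes. In each cube, select from the grid $c_2M^{-1/3}\mathbb Z^3$ a number of points equal, up to rounding, to $M$ times the mass of $\chi$ in that cube. Then let the size of the cubes tend slowly to zero.

The levels of the construction are indexed by $n\geq n_0$, where $n_0$ is a large integer depending only on $\chi$. We set
\begin{equation}\label{eq:eps}
 \eps_n:=n^{-1/14},\qquad \lambda_n:=c_1\eps_n^2,\qquad c_1^5:=\frac{17}{14}\cdot\frac{60}{c_0\Lambda},
\end{equation}
and we assume $\lambda_{n_0}\leq1/32$. Given integers $M_n\geq2$ for $n>n_0$, we define $m_{n_0}:=1$ and
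\begin{equation}\label{eq:scales}
 m_{n+1}:=\Bigl(1-\frac1n\Bigr)\frac{m_n}{M_{n+1}},\qquad
 \tau_n:=n^2m_n,\qquad D_n:=\frac{\tau_n}{\lambda_n},\qquad r_n:=\frac{m_n}{n\eps_n^2}.
\end{equation}
These will be the mass of a cell, the focusing time of its probe, the distance of the probe, and the size of its focus. Note that $n^{-3}\tau_n\leq r_n\leq m_n$. We call $M_{n+1}$ \emph{admissible} if
\begin{equation}\label{eq:admissible}
 D_{n+1}\leq n^{-10}c_2M_{n+1}^{-1/3}\tau_n,\qquad \omega(M_{n+1})\leq n^{-2}.
\end{equation}
Since $D_{n+1}$ is proportional to $1/M_{n+1}$, \emph{all sufficiently large values are admissible}. We always assume \eqref{eq:admissible}, which implies $\tau_{n+1}\leq n^{-10}\tau_n$. The constants below do not depend on the $M_n$.

\subsection{Probes and cells}
A \emph{packet} $P$ consists of a mass $m_P$ and a map $Z_P(0)=(X_P(0),V_P(0))$ on $\cB$. Its phase-space density is $m_PZ_P(0)_\#(F\di z)$. We will always have $V_P(0,z)=w$.

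The field of a freely moving smooth cloud of size $\tau_n$, and the displacement which it causes on a distant converging packet, are
\begin{align}
 E_n^0(s,x)&:=\Bigl(1-\frac1n\Bigr)m_n\int K(x-\tau_ny-sw)F(z)\di z,\notag\\
 \psi_n(w)&:=\int_0^{\tau_n}(\tau_n-s)\,E_n^0\bigl(s,D_ne_3+(s-\tau_n)w\bigr)\di s.\label{eq:psi}
\end{align}
In \eqref{eq:psi} the field is evaluated at distance at least $D_n/2$ from the cloud, so $\psi_n$ is smooth and $\|\psi_n\|_{1,\alpha}\leq Cm_n$.

\begin{defin}
Fix a depth $k\geq n_0$. For $n_0\leq n\leq k$, a \emph{cell} of level $n$ centered at $x$ is the union of a probe and a core.
\begin{itemize}
\item[(i)] The \emph{probe} is the packet of mass $m_n/n$ with
\begin{equation}\label{eq:probe}
 X_P(0,z)=x+D_ne_3+r_ny-\tau_nw-\psi_n(w)+r_n\Gamma_nw,
\end{equation}
where $\Gamma_n:=\gamma c_0^{-1}\eps_n\cos(\log n)\,Q_*$.
\item[(ii)] If $n<k$, the \emph{core} is the union of the $M_{n+1}$ cells of level $n+1$ centered at the points $x+\tau_ny_i$, with $y_i$ as in \eqref{eq:points}. We call them subcells.
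\item[(iii)] If $n=k$, the core is the packet of mass $(1-1/k)m_k$ with $X_P(0,z)=x+\tau_ky$. We call it a \emph{smooth core}.
\end{itemize}
We denote by $f_0^k\in\cD_\infty$ the density of the cell of level $n_0$ centered at the origin.
\end{defin}

The level of a packet is the level of the smallest cell containing it. We set $(r_P,t_P):=(r_n,\tau_n)$ for a probe of level $n$, and $(r_P,t_P):=(\tau_k,0)$ for a smooth core. We also write
\[
 \ell_P(t):=\bigl(r_P^2+(t-t_P)^2\bigr)^{1/2},
\]
and let $d(P,P')$ be the distance between $X_P(0,\cB)$ and $X_{P'}(0,\cB)$.

A probe does not depend on the depth, so we can define $f_0$ as the sum of the densities of the probes of all levels. The smooth cores at depth $k$ have total mass $\prod_{n=n_0}^k(1-1/n)=(n_0-1)/k$. Hence $f_0$ is a probability density and $f_0^k\to f_0$ in $L^1$.

\begin{lemma}\label{lem:geometry}
The following properties hold.
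\begin{itemize}
\item[(i)] A cell of level $n$ centered at $x$ lies in $B(x,2D_n)$, its core in $B(x,2\tau_n)$, and its probe in $B(x+D_ne_3,2\tau_n)$. If $P$ has level $n$ and $P'\neq P$, then $d(P,P')\geq D_n/2$.
\item[(ii)] Let $P$ have level $n$, let $G_{n_0}\supset\dots\supset G_n$ be the cells containing it, and put $G_{n+1}:=P$. For $n_0\leq l\leq n$ and $t\geq0$,
\[
 \sum_{P'\subset G_l\setminus G_{l+1}}\frac{m_{P'}}{(t+d(P,P'))^2}\leq\frac{Cm_l}{(t+\tau_l)^2}.
\]
\item[(iii)] The potentials of $f_0^k$ and $f_0$ are bounded by $C$. In particular $f_0\in\cD$.
\item[(iv)] We have $W_1(f_0,f_0^k)\leq2D_{k+1}+\tau_k\,\omega(M_{k+1})$.
\end{itemize}
\end{lemma}

\begin{proof}
The inclusions in (i) follow by downward induction from \eqref{eq:probe} and \eqref{eq:admissible}. They show that the probe and the core of a cell of level $l$ are at distance at least $D_l/2$. By \eqref{eq:points} and \eqref{eq:admissible}, two of its subcells are at distance at least $\tau_l|y_i-y_j|/2\geq D_{l+1}$. Considering the smallest cell containing both $P$ and $P'$, we obtain (i).

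If $l=n$, or if $P'$ is the probe of $G_l$, then $d(P,P')\geq\tau_l$ and the bound in (ii) is immediate. The other subcells of $G_l$ contribute at most
\[
 m_l\min\Bigl\{\frac1{t^2},\ \frac{4}{\tau_l^2M_{l+1}}\sum_{j\neq i}\frac1{|y_j-y_i|^2}\Bigr\},
\]
where $i$ is the index of $G_{l+1}$. By \eqref{eq:points}, the last sum is at most $CM_{l+1}$. This proves (ii).

Integrating (ii) in $t$, we find $\sum_{P'\neq P}m_{P'}/d(P,P')\leq C\sum_ll^{-2}$. The potential of $P$ itself is at most $Cm_P/\tau_n$, by Lemma~\ref{lem:density}. Thus the potential of $f_0^k$ is bounded on the support of its spatial density, and everywhere by the maximum principle. Monotone convergence gives the same bound for $f_0$.

Finally, in $f_0$ each cell of level $k+1$ has velocity marginal $m_{k+1}\chi$. We move all its particles to its center, which costs at most $2D_{k+1}$ per unit mass, and then apply \eqref{eq:points}. This proves (iv).
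\end{proof}

The bound in (iv) tends to zero as $M_{k+1}\to\infty$, whatever the later choices. In contrast, the next section shows that the effect of the level $k+1$ on the solution does not tend to zero.

\section{Estimates for the truncated solutions}\label{sec:estimates}

We fix $k$, set $f^k:=f[f_0^k]$, and let $Z_P(t)=(X_P(t),V_P(t))$ be the image of $Z_P(0)$ under the flow of $f^k$. The field $E$ is the sum of the fields $E_P$ of the packets. We write $\cQ(v):=v\otimes v-\frac13|v|^2I$.

\begin{prop}\label{prop:main}
If $n_0$ is large enough, then for every $k$, every packet $P$ and every $t\geq0$,
\begin{equation}\label{eq:boot}
 |V_P(t)|\leq2,\qquad \bigl\|\nabla X_P(t)-[r_PI,(t-t_P)I]\bigr\|_{0,\alpha}\leq\tfrac12\ell_P(t).
\end{equation}
Moreover, for $t\geq2\tau_{n_0}$,
\begin{equation}\label{eq:outcome}
 \Bigl|\eps_{n_0}^{-3}\int\cQ(v)f^k(t)\di x\di v-\bigl(\sin\log(k+1)-\sin\log n_0\bigr)Q_*\Bigr|\leq\frac12.
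\end{equation}
\end{prop}

We use a continuity argument. \emph{In the next three lemmas we assume \eqref{eq:boot} for all packets on an interval $[0,t_1]$, and all times belong to this interval.}

\subsection{Forces and deflections}
For a particle in the core of a cell of level $l$, we denote by $w^\sharp$ its velocity at time $t^\sharp$, where $t^\sharp:=2\tau_{l+1}$ if $l<k$ and $t^\sharp:=0$ if $l=k$.

\begin{lemma}\label{lem:forces}
Let $P$ be a packet of level $n$, contained in a cell $G$ of level $l\leq n$.
\begin{itemize}
\item[(i)] We have $\|E_P\circ X_P\|_{1,\alpha}\leq Cm_P\ell_P^{-2}$ and
\begin{equation}\label{eq:force}
 \|E\circ X_P\|_{1,\alpha}\leq C\sum_{i=n_0}^n\frac{m_i}{(t+\tau_i)^2}+C\,\frac{m_P}{\ell_P^2}\,\mathbf 1_{\{t\leq2\tau_n\}}.
\end{equation}
The last term is needed only for $E_P$. The packets outside $G$ contribute at most $Cl^{-10}/\tau_l$.
\item[(ii)] For $t\leq2\tau_l$ we have $\|V_P(t)-w\|_{1,\alpha}\leq C\eps_l^2$. For $t\geq2\tau_{n_0}$ we have $\|V_P(t)-V_P(2\tau_{n_0})\|_{1,\alpha}\leq Cn_0^{-2}$.
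\item[(iii)] If $P$ lies in the core of $G$, then $|V_P(t)-w^\sharp|\leq Cl^{-2}$ for $t^\sharp\leq t\leq2\tau_l$.
\end{itemize}
\end{lemma}

\begin{proof}
The bound on $E_P$ follows from Lemma~\ref{lem:density} and the chain rule. For $t\geq2\tau_n$ we have $t/2\leq\ell_P\leq2t$, so it is then at most $Cm_n(t+\tau_n)^{-2}$.

Let $P'\neq P$ and $d:=d(P,P')$. We claim that
\[
 \|E_{P'}\circ X_P\|_{1,\alpha}\leq Cm_{P'}(t+d)^{-2}.
\]
If $d\geq8t$, the two packets are still at distance at least $d/2$, and $\ell_P\leq t+2\tau_n\leq Cd$. The claim follows from $|\nabla^jK(x)|\leq C|x|^{-2-j}$. If $d<8t$, then Lemma~\ref{lem:geometry}(i) gives $t>D_n/16\geq2\tau_n$, and similarly for the level of $P'$. Both $\ell_P$ and $\ell_{P'}$ are then comparable to $t$, and we apply Lemma~\ref{lem:density}.

Summing with Lemma~\ref{lem:geometry}(ii) gives \eqref{eq:force}. The packets outside $G$ correspond to the terms $i<l$, whose sum is at most $C/\tau_{l-1}\leq Cl^{-10}/\tau_l$.

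For (ii) and (iii), we integrate \eqref{eq:force} using
\[
 \int_t^\infty\frac{m_i}{(s+\tau_i)^2}\di s=\frac{m_i}{t+\tau_i}\leq\frac1{i^2},\qquad
 \int_\R\frac{m_P}{\ell_P^2}\di s=\pi\frac{m_P}{r_P}.
\]
Here $m_P/r_P$ equals $\eps_n^2$ for a probe, and is at most $k^{-2}$ for a smooth core. Since $\sum_{i\geq l}i^{-2}\leq C\eps_l^2$, the first bound in (ii) follows. After time $2\tau_{l+1}$, the terms with $i>l$ contribute at most $C\sum_{i>l}m_i/\tau_{l+1}\leq Cl^{-2}$, and this proves (iii). The second bound in (ii) is obtained in the same way.
\end{proof}

\subsection{The tidal field of a core}
For a cell $G$ of level $n$ with $2\tau_n\leq t_1$, we define its normalized anisotropy by
\[
 q_G:=\frac1{m_n\eps_n^3}\sum_{P\subset G}m_P\int\cQ\bigl(V_P(2\tau_n,z)\bigr)F(z)\di z\in\mathbb S.
\]
In the next two lemmas, $G$ is a cell of level $n$ with $\tau_n/2\leq t_1$. We translate its center to the origin, drop the index $n$, and put $m':=(1-1/n)m$. We let $\bar q$ be the average of $q_{G'}$ over the subcells $G'$, with $\bar q:=0$ if $n=k$, and we set $\bar Q:=\eps_{n+1}^3\bar q$. Thus the mean of $\cQ(w^\sharp)$ over the core is $\bar Q$, while the mean of $\cQ(w)$ is zero. We denote the field of the core by $E^c$.

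Up to time $2\tau$, the core stays in $B(0,6\tau)$ and the probe stays in $B(De_3,6\tau)$. These balls are at distance at least $D/2$.

\begin{lemma}\label{lem:tidal}
For $s\leq2\tau$ and $x\in B(De_3,6\tau)$,
\[
 \nabla E^c(s,x)=\nabla E^0(s,x)-\frac{\gamma m's^2}{2D^5}\,\cT\bar Q+\cE(s,x),\qquad
 |\cE|+\tau|\nabla\cE|\leq\frac{Cm}{n\tau^3}.
\]
\end{lemma}

\begin{proof}
If $n=k$, Lemma~\ref{lem:forces}(iii) shows that the particles of the core stay within $Cn^{-2}\tau$ of their free trajectories, and the claim follows.

Let $n<k$. By Lemma~\ref{lem:forces} and \eqref{eq:admissible}, a particle of the subcell $G_i$ centered at $\tau y_i$ satisfies
\[
 |X(s)-\tau y_i-sw^\sharp|\leq Cn^{-2}\tau,\qquad |w^\sharp-w|\leq C\eps^2.
\]
The internal forces of $G_i$ do not change its momentum. By Lemma~\ref{lem:forces}(i), the mean of $w^\sharp-w$ over $G_i$ is therefore $O(n^{-10})$.

Put $H(\xi):=\nabla K(x-\xi)$, so that $|\nabla^jH|\leq CD^{-3-j}$ on $B(0,6\tau)$ for $j\leq4$. In each subcell $w$ has law $\chi$, and $\omega(M_{n+1})\leq n^{-2}$. Writing $\mathbf m$ for the mass distribution of the particles, we get
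\[
 \nabla E^c-\nabla E^0=\sum_i\int_{G_i}\bigl[H(\tau y_i+sw^\sharp)-H(\tau y_i+sw)\bigr]\di\mathbf m+O(mn^{-2}\tau D^{-4}).
\]
By Taylor's formula, the integrand equals
\[
 s\nabla H(\tau y_i)(w^\sharp-w)+\frac{s^2}2\nabla^3K(De_3):\bigl(w^\sharp\otimes w^\sharp-w\otimes w\bigr)+O(\tau^3D^{-6}\eps^2).
\]
The first term contributes $O(mn^{-10}\tau D^{-4})$. Since $K=-\gamma\nabla|x|^{-1}$ is harmonic, the second term depends only on the traceless part of the matrix in parentheses, and it contributes $-\gamma m's^2\cT\bar Q/(2D^5)$. The remainder contributes $O(m\tau^{-3}\lambda^6\eps^2)$, and $\lambda^6\eps^2=c_1^6/n$. This bounds $\cE$.

To bound $\nabla\cE$ we repeat the computation with $H(\xi):=\nabla^2K(x-\xi)$. All errors gain a factor $1/D$, and the quadratic term itself is now $O(\tau^2D^{-6}\eps^2)$.
\end{proof}

\subsection{The response of a probe}

\begin{lemma}\label{lem:response}
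Assume $|\bar q|\leq3$, let $(X,V)$ be the trajectories of the probe $P$ of $G$, put $\ell:=\ell_P$, and set
\[
 A:=\frac{\gamma\eps}{c_0}\Bigl(\cos(\log n)\,Q_*+\frac{17}{14\Lambda}\,\cT\bar q\Bigr).
\]
\begin{itemize}
\item[(i)] For $t\leq2\tau$,
\[
 \bigl\|\nabla X(t)-[rI,(t-\tau)I+rA]\bigr\|_{0,\alpha}\leq C\eps^2(\log n)\,\ell(t).
\]
\item[(ii)] If $2\tau\leq t_1$, then
\begin{equation}\label{eq:recursion}
 q_G=\bar q+\frac{17}{14n}\bigl(\Lambda^{-1}\cT-I\bigr)\bar q+\frac{\cos\log n}n\,Q_*+O\Bigl(\frac{\eps\log^2n}n\Bigr).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
\step{1} By \eqref{eq:probe},
\begin{equation}\label{eq:duhamel}
 \nabla X(t)=[rI,(t-\tau)I+r\Gamma-\nabla\psi]+\int_0^t(t-s)\nabla(E\circ X)(s)\di s.
\end{equation}
We estimate the integral in $\|\cdot\|_{0,\alpha}$ using Lemma~\ref{lem:forces}(i). Since $m_P=\eps^2r$ and $\tau\leq n^3r$, the field of the probe contributes at most
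\[
 C\eps^2r\int_0^t\frac{|t-\tau|+|\tau-s|}{r^2+(s-\tau)^2}\di s\leq C\eps^2\bigl(|t-\tau|+r\log n\bigr).
\]
The packets outside $G$ contribute at most $Cn^{-10}\tau\leq Cn^{-7}r$, and $\|E^c\circ X\|_{1,\alpha}\leq Cm/\tau^2$. Let $X^*(s,z):=De_3+(s-\tau)w$. The same bounds, applied to $X$ as well as to $\nabla X$, give
\begin{equation}\label{eq:crude}
 \|X(s)-X^*(s)\|_{1,\alpha}\leq Cm\qquad\text{for }s\leq\tau.
\end{equation}

\step{2} It remains to compute the contribution of the core to \eqref{eq:duhamel}. For $0\leq s\leq\tau$, define
\[
 g(s):=(s-\tau)\Bigl[0,\ \nabla E^0(s,X^*(s))-\frac{\gamma m's^2}{2D^5}\cT\bar Q\Bigr],
\]
so that $\|g(s)\|_{0,\alpha}\leq Cm/\tau^2$. On $B(De_3,6\tau)$ we have $|\nabla^jE^c|\leq Cm\tau^{-2-j}$ for $j\leq3$. Hence \eqref{eq:crude} gives $\|E^c\circ X-E^c\circ X^*\|_{1,\alpha}\leq Cm^2/\tau^3$. With Lemma~\ref{lem:tidal} and $m=\tau/n^2$, we deduce
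\[
 \|\nabla(E^c\circ X)(s)-g(s)\|_{0,\alpha}\leq\frac{Cm}{n\tau^2}\qquad\text{for }s\leq\tau.
\]
Let $t':=\min\{t,\tau\}$. With errors measured in $\|\cdot\|_{0,\alpha}$,
\begin{align*}
 \int_0^t(t-s)\nabla(E^c\circ X)\di s
 &=\int_0^{t'}(\tau-s)\nabla(E^c\circ X)\di s+O\Bigl(\frac m\tau|t-\tau|\Bigr)\\
 &=\int_0^\tau(\tau-s)g(s)\di s+O\Bigl(\frac m\tau|t-\tau|+\frac mn\Bigr).
\end{align*}
The last error is $O(\eps^2\ell)$, because $m/n=\eps^2r$. By \eqref{eq:psi} and $\int_0^1s^2(1-s)^2\di s=1/30$,
\[
 \int_0^\tau(\tau-s)g(s)\di s=\Bigl[0,\ \nabla\psi+\frac{\gamma m'\lambda^5}{60}\cT\bar Q\Bigr].
\]
Thus $\nabla\psi$ cancels in \eqref{eq:duhamel}. Finally, \eqref{eq:eps} and \eqref{eq:scales} give
\[
 \frac{m\lambda^5}{60\,r}=\frac{c_1^5\,n\eps^{12}}{60}=\frac{17}{14\,c_0\Lambda\,\eps^2},
 \qquad\text{so that}\qquad
 \Gamma+\frac{\gamma m'\lambda^5}{60\,r}\cT\bar Q=A+O\Bigl(\frac\eps n\Bigr).
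\]
This proves (i).

\step{3} We now assume $2\tau\leq t_1$, and write $\Delta X:=X(z)-X(z')$, and similarly for other functions. Since $K$ is odd,
\begin{equation}\label{eq:stress}
 \frac{\di}{\di t}\int V\otimes V\,F\di z
 =m_P\iint\Delta V\odot K(\Delta X)F(z)F(z')\di z\di z'+O\Bigl(\frac m{\tau^2}\Bigr).
\end{equation}
Let $X^0(t,z):=ry+((t-\tau)I+rA)w$. As $|A|\leq C\eps$, Lemma~\ref{lem:density} applies to $X^0$ for all $t\in\R$. By (i) we have $|\Delta X-\Delta X^0|\leq\eta\ell$, where $\eta:=C\eps^2\log n$. We claim that, for every $z$,
\begin{equation}\label{eq:loglip}
 \int|K(\Delta X)-K(\Delta X^0)|F(z')\di z'\leq C\ell^{-2}\eta\log(1/\eta).
\end{equation}
Where $|\Delta X^0|\leq2\eta\ell$, we also have $|\Delta X|\leq3\eta\ell$. Both packets have density at most $C\ell^{-3}$, so this region contributes at most $C\eta\ell^{-2}$. Elsewhere the difference is at most $C\eta\ell|\Delta X^0|^{-3}$, with $2\eta\ell\leq|\Delta X^0|\leq C\ell$, and \eqref{eq:loglip} follows.

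We integrate \eqref{eq:stress} over $[0,2\tau]$, recalling that $\int_\R m_P\ell^{-2}\di t=\pi\eps^2$. Replacing $\Delta V$ by $\Delta w$ costs $O(\eps^4)$, by Lemma~\ref{lem:forces}(ii). Replacing $\Delta X$ by $\Delta X^0$ costs $O(\eps^4\log^2n)$, by \eqref{eq:loglip}. Extending the integral to $t\in\R$ costs $O(m_P/\tau)$, and the last term of \eqref{eq:stress} gives $O(n^{-2})$. With $t=\tau+r\sigma$, the remaining integral is $\eps^2J(A)$. Lemma~\ref{lem:scattering} then yields
\begin{equation}\label{eq:probeQ}
 \int\cQ(V(2\tau))F\di z=\eps^3\Bigl(\cos(\log n)\,Q_*+\frac{17}{14\Lambda}\cT\bar q\Bigr)+O(\eps^4\log^2n).
\end{equation}
By Lemma~\ref{lem:forces}(iii), the mean of $\cQ(V(2\tau))$ over the core is $\bar Q+O(n^{-2})$. We add the core and the probe, with weights $1-1/n$ and $1/n$, and divide by $\eps^3$. Since
\[
 \Bigl(1-\frac1n\Bigr)\frac{\eps_{n+1}^3}{\eps_n^3}=1-\frac{17}{14n}+O(n^{-2}),
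\]
we obtain \eqref{eq:recursion}.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:main}}
The inequalities \eqref{eq:boot} are strict at $t=0$. There are finitely many packets and the flow is smooth, so it suffices to assume them on $[0,t_1]$ and to show that they are strict there.

\step{1} Let $b_n:=\sin\log(k+1)-\sin\log n$. We prove by downward induction that every cell of level $n$ with $2\tau_n\leq t_1$ satisfies
\begin{equation}\label{eq:induction}
 |q_G-b_nQ_*|\leq n^{-1/20}.
\end{equation}
The induction hypothesis gives $|\bar q-b_{n+1}Q_*|\leq(n+1)^{-1/20}$. This also holds for $n=k$, when $\bar q=0$ and $b_{k+1}=0$. In particular $|\bar q|\leq3$, so \eqref{eq:recursion} applies.

The symmetric operator $I+\frac{17}{14n}(\Lambda^{-1}\cT-I)$ fixes $Q_*$, and for large $n$ its eigenvalues lie in $[0,1]$. Moreover $b_n=b_{n+1}+n^{-1}\cos\log n+O(n^{-2})$. Therefore
\[
 |q_G-b_nQ_*|\leq(n+1)^{-1/20}+Cn^{-15/14}\log^2n\leq n^{-1/20}
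\]
if $n_0$ is large, because $15/14>21/20$.

\step{2} By Lemma~\ref{lem:forces}(ii), every packet satisfies $\|V_P-w\|_{1,\alpha}\leq C\eps_{n_0}^2$. Hence $|V_P|<2$, and a packet of level $n$ satisfies
\[
 \bigl\|\nabla X_P(t)-[r_PI,(t-t_P)I]\bigr\|_{0,\alpha}\leq Cm_n+C\eps_{n_0}^2t.
\]
The right-hand side is at most $C\eps_{n_0}^2\ell_P(t)$, unless $P$ is a probe and $\tau_n/2\leq t\leq2\tau_n$. In that case $2\tau_{n+1}\leq t_1$, so Step~1 gives $|\bar q|\leq3$. Lemma~\ref{lem:response}(i) then bounds the left-hand side by $C\eps_n\ell_P(t)$. For large $n_0$ the inequalities \eqref{eq:boot} are thus strict, and they hold for all times.

\step{3} We apply \eqref{eq:induction} to the cell of level $n_0$. After time $2\tau_{n_0}$ the velocities change by at most $Cn_0^{-2}$, so the left-hand side of \eqref{eq:outcome} is at most $n_0^{-1/20}+Cn_0^{-2}\eps_{n_0}^{-3}$. This is less than $1/2$ for large $n_0$. \qed

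\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We fix $n_0$ as in Proposition~\ref{prop:main}. We first pass to the limit in the depth.

\begin{lemma}\label{lem:limit}
For every admissible sequence $(M_n)$, each subsequence of $(f^k)$ has a further subsequence converging in $C_{\rm loc}([0,\infty);L^1(\R^6))$. The limit is a solution of \eqref{eq:vp} with datum $f_0$, and has the properties listed in the last sentence of Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
Fix a probe $P$. By \eqref{eq:force}, the maps $Z_P^k$ are locally Lipschitz in time with values in $C^{1,\alpha}(\cB)$, uniformly in $k$. Along a diagonal subsequence they converge, for every $P$, in $C_{\rm loc}([0,\infty);C^1(\cB))$ to a map $Z_P$.

The maps $Z_P^k(t)$ are injective and have the constant Jacobian $r_P^3$. The phase-space densities of $P$ are therefore Lipschitz and compactly supported, uniformly in $k$ and locally in time, and so they converge uniformly. The mass outside the probes of level at most $n$ is less than $n_0/n$. It follows that $f^k$ converges in $C_{\rm loc}([0,\infty);L^1)$ to
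\[
 f(t):=\sum_{P}m_P\,Z_P(t)_\#(F\di z),
\]
where the sum runs over all probes. In particular $f(0)=f_0$, the mass is one, and $|v|\leq2$ on the support.

Let $t\geq t_0>0$. The packets with $2\tau_n\leq t_0$ have $\ell_P\geq t_0/2$ and total mass at most one. For large $k$, the other packets form a fixed finite set of probes, for which $\ell_P\geq r_P$. By Lemma~\ref{lem:density}, the densities $\rho_{f^k}(t)$ are bounded in $C^\alpha$, uniformly in $k$ and $t\geq t_0$. Hence the fields converge uniformly to $E=K*\rho_f$ on compact subintervals of $(0,\infty)$, and the curves $Z_P(\cdot,z)$ are characteristics of $E$. By \eqref{eq:force} and Fatou's lemma, $\int_0^\infty|E(t,X_P(t,z))|\di t\leq C$. Thus $Ef$ is integrable up to $t=0$, and $f$ is a distributional solution with datum $f_0$.

Each $f^k$ conserves the energy $\frac12\int|v|^2f^k+\frac\gamma2\int\rho_{f^k}\,(|x|^{-1}*\rho_{f^k})$. Both terms pass to the limit at every time, since $f^k$ converges in $L^1$, the velocities are bounded, and the potentials are uniformly bounded. For the last fact we use the density bound when $t>0$, and Lemma~\ref{lem:geometry}(iii) when $t=0$.
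\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\step{1} The change of variables $(t,x,v)\mapsto(a^3t,a^2x,v/a)$, with $a>0$, preserves \eqref{eq:vp} and the total mass. It transforms a continuous and consistent scheme at time $T$ into one at time $a^3T$. We may therefore assume $T\geq2\tau_{n_0}=2n_0^2$.

\step{2} We choose the integers $M_n$ inductively. Suppose that $M_{n_0+1},\dots,M_k$ have been chosen, so that $f_0^k$ is defined. Let $U_k\subset\cP$ be the open ball of radius $1/k$ centered at $f^k(T)$. By consistency, there exists $j_k\geq k$ such that
\[
 \sS_{j_k}(f_0^k)(U_k)>1-1/k.
\]
By continuity, there exists $\theta_k>0$ such that the same inequality holds with $f_0^k$ replaced by any $g\in\cD$ which is supported in $\overline B(0,2D_{n_0})\times\overline B_1$ and satisfies $W_1(g,f_0^k)<\theta_k$. We choose an admissible $M_{k+1}$ so large that
\[
 2D_{k+1}+\tau_k\,\omega(M_{k+1})<\theta_k.
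\]
This completes the induction and defines $f_0\in\cD$. By Lemma~\ref{lem:geometry}(iv),
\begin{equation}\label{eq:shadow}
 \sS_{j_k}(f_0)(U_k)>1-1/k\qquad\text{for every }k\geq n_0.
\end{equation}

\step{3} We take two sequences $k_i^\pm\to\infty$ such that $\sin\log(k_i^\pm+1)\to\pm1$. By Lemma~\ref{lem:limit}, after extracting subsequences, $f^{k_i^\pm}$ converges to a solution $f_\pm$ with datum $f_0$. By \eqref{eq:shadow}, the scheme converges to $f_\pm(T)$ along $j_i^\pm:=j_{k_i^\pm}$. Finally, \eqref{eq:outcome} gives
\[
 \int\langle\cQ(v),Q_*\rangle\bigl(f_+(T)-f_-(T)\bigr)\di x\di v\geq\eps_{n_0}^3>0,
\]
which concludes the proof.
\end{proof}

\begin{remark}\label{rem:countable}
Given countably many continuous and consistent schemes at time $T$, we can treat the first $k$ of them at the $k$-th stage of Step~2. This produces one datum for which none of them converges. Also, a subsequence of such a scheme is again continuous and consistent, so no subsequence fixed in advance converges for all $f_0\in\cD$.
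\end{remark}

\appendix
\section{Particle and semiclassical approximations}\label{sec:app}

\subsection{Particle systems}

\begin{proof}[Proof of Corollaries~\ref{cor:newton} and~\ref{cor:known}(i)]
For a Borel set $U\subset\cP$, let $O_N(U)\subset\R^{6N}$ be the set of initial configurations whose solution exists on $[0,T]$ and satisfies $\mu^N(T)\in U$. We define
\[
 \sS_N(f_0)(U):=f_0^{\otimes N}(O_N(U)).
\]
For the exact force, existence includes the absence of collisions. With this definition we do not need to know that almost every trajectory is global.

If $U$ is open, then $O_N(U)$ is open, by continuous dependence for ordinary differential equations. If $g_i\to g$ weakly, then $g_i^{\otimes N}\to g^{\otimes N}$ weakly, and the portmanteau theorem shows that the scheme is continuous. This argument applies with or without the cut-off.

For the exact force, consistency is the negation of alternative (i) in Corollary~\ref{cor:newton}. If it holds, Theorem~\ref{thm:main} gives alternative (ii).

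For the cut-off $N^{-\delta}$ with $0<\delta<1/3$, Lazarovici and Pickl \cite[Section~4]{LaP} prove that $\mu^N(T)$ converges in probability to the solution of \eqref{eq:vp} for a class of data containing all bounded compactly supported probability densities. This scheme is therefore consistent.
\end{proof}

\subsection{The Hartree equation}
For $\zeta=(x,v)\in\R^6$, let $\Pi_\zeta$ be the orthogonal projection in $L^2(\R^3)$ onto the coherent state $(\pi\hbar)^{-3/4}e^{-|\xi-x|^2/2\hbar}e^{iv\cdot\xi/\hbar}$. We consider
\[
 i\hbar\,\pt_tR=\Bigl[-\frac{\hbar^2}2\Delta+\Phi_R,\,R\Bigr],\qquad
 \Phi_R:=\gamma|x|^{-1}*\rho_R,\qquad R(0)=\int\Pi_\zeta f_0(\zeta)\di\zeta,
\]
where $\rho_R(x):=R(x,x)$. For fixed $\hbar$ and either sign, this problem has a unique global solution with bounded kinetic energy; see \cite{LiPa,Ca}. We let $\sS_j(f_0)$ be the Dirac mass at the Husimi transform $\zeta\mapsto(2\pi\hbar)^{-3}\Tr(\Pi_\zeta R(T))$, with $\hbar=\hbar_j$. This transform is a contraction from the trace norm $\|\cdot\|_1$ to $L^1(\R^6)$.

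\begin{proof}[Proof of Corollary~\ref{cor:known}(ii)]
Let $R$ and $R'$ correspond to $g\in\cD_\infty$ and $g'\in\cD$, at fixed $\hbar$. The map $\zeta\mapsto\Pi_\zeta$ is Lipschitz in trace norm, so $\|R(0)-R'(0)\|_1\leq C_\hbar W_1(g,g')$. By Hardy's inequality,
\[
 \|(\Phi_R-\Phi_{R'})R\|_1\leq2\|\rho_R-\rho_{R'}\|_{L^1}\|(1-\Delta)^{1/2}R\|_1
 \leq2\|R-R'\|_1\bigl(\Tr(1-\Delta)R\bigr)^{1/2}.
\]
Duhamel's formula along the unitary evolution associated with $R'$, followed by Gronwall's inequality, gives $\|R(T)-R'(T)\|_1\leq C_{\hbar,g,T}W_1(g,g')$. Hence the scheme is continuous.

Let $\Op$ be the Weyl quantization, normalized by $\Tr\Op(a)=\int a$. For $g\in\cD_\infty$, Lafleche and Saffirio \cite[Theorem~1.1]{LS} prove that
\[
 \|R(T)-\Op(f[g](T))\|_1\leq C_{g,T}\bigl(\|R(0)-\Op(g)\|_1+\hbar\bigr).
\]
Here $R(0)=\Op(g*G_\hbar)$, with $G_\hbar(\zeta):=(\pi\hbar)^{-3}e^{-|\zeta|^2/\hbar}$. The standard bound $\|\Op(a)\|_1\leq C\|a\|_{W^{7,1}}$, uniform for $\hbar\leq1$ \cite[Chapter~9]{DS}, shows that the right-hand side tends to zero. The Husimi transform of $\Op(f[g](T))$ is $f[g](T)*G_\hbar$, which converges to $f[g](T)$. Thus the scheme is consistent, and Theorem~\ref{thm:main} applies.
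\end{proof}

\end{document}
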